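\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},topsep=4pt,itemsep=2pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\En}{\mathcal E}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proofheading}[1]{\par\smallskip\noindent{\bfseries\boldmath #1}\enspace\ignorespaces}
\title{Perfect state transfer on cactus graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
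\begin{document}
\maketitle

\begin{abstract}
We determine which cacti admit adjacency perfect state transfer. Apart from
$P_2$ and $P_3$, such a cactus is bipartite, the transfer takes place across a
four-cycle between vertices of degree two, and the attachments satisfy an
explicit resolvent condition. This extends Song's characterization from one
cycle to any number of edge-disjoint cycles. The transfer vertices remain twins
of degree two when only the blocks between them are required to be edges or
cycles. The smallest cactus example after $P_2$, $P_3$, and $C_4$ has $25$
vertices. Every eigenvalue support allowed by the characterization is realized
by a unicyclic graph, which answers a question of Song. Our main tool is an
energy inequality valid in all graphs. It shows that transfer vertices are at
effective resistance at most two, that no bridge separates them outside $P_2$
and $P_3$, and that transfer over distance $k$ requires at least
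$(k+1)(k+2)/12-1$ independent cycles.
\end{abstract}

\section{Introduction}\label{sec:introduction}
A network of coupled spins can serve as a passive channel for quantum
information \cite{bose,christandl}. When the couplings are equal and form a
graph $G$ with adjacency matrix $A$, a single excitation evolves under
$U(t)=\exp(-itA)$. The graph admits \textbf{perfect state transfer} (PST)
between distinct vertices $a,b$ if
\[
 U(\tau)\ee_a=\gamma\ee_b
\]
for some $\tau>0$ and $|\gamma|=1$, where $\ee_v$ is the indicator vector of
$v$. We denote the least such $\tau$ by $\tau_0$. Our graphs are finite, simple,
and unweighted. A \textbf{cactus} is a connected graph in which no edge lies on
two cycles. Vertices $a,b$ are \textbf{twins} if
$N(a)\setminus\{b\}=N(b)\setminus\{a\}$. Adjacent twins are \textbf{true}, and
nonadjacent twins are \textbf{false}.

Among trees, PST occurs only in $P_2$ and $P_3$, by a theorem of Coutinho,
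Juliano, and Spier \cite{trees}. Song \cite[Theorems~1.1 and~1.2]{song} settled
the unicyclic case: the transfer vertices are false twins of degree two, and the
attached trees obey a polynomial condition. For cacti, Song found the transfer
time of a nonadjacent pair \cite[Theorem~3.5]{song}, but not the pairs
themselves. We classify PST in all cacti. The structural part of the
classification needs no assumption on the blocks that do not lie between $a$
and $b$.

All $a$--$b$ paths in a connected graph traverse the same sequence of blocks.
We call the union of these blocks the \textbf{route} of $a,b$. Removing its
edges leaves one component $X_v$ for each vertex $v$ of the route. We call
$X_v$ the \textbf{attachment} at $v$ and root it at $v$.

\begin{theorem}\label{thm:geometry}
Let $G\not\cong P_2,P_3$ be a connected graph admitting PST between $a,b$.
Suppose that every block of their route is an edge or a cycle. Then:
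\begin{enumerate}
\item The route is a triangle or a four-cycle, and $a,b$ are twins of degree
two in $G$.
\item If $a,b$ are false twins, then $G$ is bipartite, and $\tau_0=\pi/\sqrt2$
unless $G\cong C_4$. If they are true twins, then $\tau_0=\pi/2$.
\item If $G$ is a cactus, then $a,b$ are false twins.
\end{enumerate}
\end{theorem}

For connected rooted graphs $(X_c,c)$ and $(X_d,d)$, let $G(X_c,X_d)$ be the
four-cycle $a,c,b,d,a$ with these attachments at $c,d$. Let $G(X_c)$ be the
triangle $a,b,c$ with attachment $X_c$. Put
\[
 g_v(t)=\ee_v^T\bigl(tI-A(X_v)\bigr)^{-1}\ee_v,
\]
which is the quotient of the characteristic polynomials of $X_v-v$ and $X_v$.
Zeros and poles always refer to reduced fractions. The \textbf{eigenvalue
support} $\Phi_a$ consists of the eigenvalues of $A$ that have an eigenvector
nonzero at $a$.

\begin{theorem}\label{thm:criterion}
Let $X_c,X_d$ be connected rooted graphs. Then:
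\begin{enumerate}
\item A graph $G(X_c,X_d)\not\cong C_4$ admits PST between $a,b$ if and only if
every zero of $t-2g_c(t)-2g_d(t)$ is an odd multiple of $\sqrt2$. In that case
\begin{equation}\label{eq:support}
 \Phi_a=\{0\}\cup\{\pm q\sqrt2:q\in S\}
\end{equation}
for a finite set $S$ of positive odd integers with $1\in S$ and $|S|\geq2$.
\item The graph $G(X_c)$ admits PST between $a,b$ if and only if every zero of
$t-1-2g_c(t)$ belongs to $1+4\Z$.
\end{enumerate}
The cacti admitting PST are exactly $P_2$, $P_3$, $C_4$, and the graphs
satisfying the condition in \textup{(i)} for which $X_c,X_d$ are cacti.
\end{theorem}

Part (i) is the criterion of \cite[Theorem~1.2]{song} with arbitrary
attachments; see also \cite{twins} for spectral criteria for twins.
Example~\ref{ex:cone} shows that (ii) does occur outside cacti. The hypothesis
on the route fails to extend to $K_{2,3}$, a smallest bipartite block that is
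neither an edge nor a cycle. Indeed, adding two leaves at each cubic vertex of
$K_{2,3}$ gives PST between two vertices that are not twins
\cite[Theorem~4.1]{song}. Nor is it enough to exclude three edge-disjoint
$a$--$b$ paths, because opposite corners of the $3\times3$ grid admit PST
\cite{christandl}.

Song realized the support \eqref{eq:support} when $|S|\leq3$ and asked whether
every larger $S$ occurs \cite[Question~8.8]{song}. The answer is yes.

\begin{theorem}\label{thm:realization}
Let $S$ be a finite set of positive odd integers with $1\in S$ and $|S|\geq2$.
Put $u=\min(S\setminus\{1\})$ and $v=\max S$. Then:
\begin{enumerate}
\item Some unicyclic graph $G(X_c,X_d)$ admits PST between $a,b$ with support
\eqref{eq:support}. One can take $X_c$ to be a single vertex and $X_d$ to be a
tree of depth $2|S|-2$.
\item If $|S|\geq3$, then every integer $R$ with $2u^2-3\leq R\leq2v^2-|S|-2$
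equals $\deg_{X_c}(c)+\deg_{X_d}(d)$ for some unicyclic realization.
\end{enumerate}
\end{theorem}

Thus the depth bound of \cite[Theorem~7.2]{song} is attained for every $S$.
For $|S|=3$, part (ii) is \cite[Theorem~1.3(i)]{song}.

A unicyclic graph other than $C_4$ that admits PST has at least $46$ vertices
and a single transfer pair \cite{song}. Neither statement holds for cacti. Let
$W_8$ consist of eight four-cycles with one common vertex.

\begin{theorem}\label{thm:order}
Every cactus $G\not\cong P_2,P_3,C_4$ admitting PST has at least $25$ vertices.
Equality holds only for $W_8$, which admits PST across each of its cycles.
\end{theorem}

Our method also gives results for all graphs. Let $\Omega$ be the effective
resistance between $a,b$ when each edge is a unit resistor. The \textbf{cycle
rank} of a connected graph is $|E(G)|-|V(G)|+1$.

\begin{theorem}\label{thm:general}
Let $G$ be a connected graph of cycle rank $r$ admitting PST between $a,b$.
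Put $\kappa=\pi/\tau_0$ and $k=\dist(a,b)$. Then:
\begin{enumerate}
\item We have $\Omega\leq4/\kappa^2\leq2$. The first inequality is an equality
if and only if $G\cong P_2$, or $G\cong K_{2,m}$ with $\{a,b\}$ as one part.
\item If a bridge separates $a$ from $b$, then $G\cong P_2$ or $G\cong P_3$.
\item We have $(k+1)(k+2)\leq24(r+1)/\kappa^2\leq12(r+1)$.
\end{enumerate}
\end{theorem}

Part (ii) was known when the bridge is $ab$ \cite{bridges}, when separating
bridges meet both $a$ and $b$ \cite{trees}, and when one meets $a$
\cite[Theorem~3.3]{song}. Earlier lower bounds in terms of $k$ for the adjacency
model count edges \cite{size,osborne}; Osborne and Houck \cite{osborne} also
relate distance to cycle rank in the Laplacian model.

Section~\ref{sec:tools} collects the spectral facts that we use.
Section~\ref{sec:energy} proves the energy inequality and
Theorem~\ref{thm:general}. Section~\ref{sec:geometry} locates the transfer
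vertices, and Section~\ref{sec:criterion} completes Theorems~\ref{thm:geometry}
and~\ref{thm:criterion}. Sections~\ref{sec:order} and~\ref{sec:supports} prove
Theorems~\ref{thm:order} and~\ref{thm:realization}.

\section{Spectral preliminaries}\label{sec:tools}
\subsection{Conditions for transfer}
Let $G$ be connected, with spectral decomposition $A=\sum_\lambda\lambda
E_\lambda$. For distinct vertices $a,b$, put
\[
 w_\pm=\frac{\ee_a\pm\ee_b}{\sqrt2},\qquad
 \Phi^\pm=\{\lambda:E_\lambda w_\pm\ne0\},\qquad
 g_\pm(t)=w_\pm^T(tI-A)^{-1}w_\pm.
\]
The poles of $g_\pm$ form the set $\Phi^\pm$. Since $g_\pm\in\mathbb Q(t)$, each
set is closed under algebraic conjugation. The spectral radius $\rho$ lies in
$\Phi^+$, because the Perron vector is positive. Let $V_\pm$ be the smallest
$A$-invariant subspace containing $w_\pm$, and let $\Pi_\pm$ be the orthogonal
projection onto it. The vectors
$\psi_\lambda=E_\lambda w_\pm/\|E_\lambda w_\pm\|$, $\lambda\in\Phi^\pm$, form an
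orthonormal basis of $V_\pm$, and none is orthogonal to $w_\pm$.

PST from $a$ to $b$ also occurs from $b$ to $a$, with the same time and phase
\cite[Lemma~1.1]{godsil}. It is therefore equivalent to
\begin{equation}\label{eq:phase}
 e^{-i\tau\lambda}=\gamma\quad(\lambda\in\Phi^+),\qquad
 e^{-i\tau\mu}=-\gamma\quad(\mu\in\Phi^-).
\end{equation}
Assume that PST occurs, and put $\kappa=\pi/\tau_0$. Elements of $\Phi^+$ differ
from elements of $\Phi^-$ by odd multiples of $\kappa$. Two elements of the same
set differ by an even multiple. We use two published facts:
\begin{equation}\label{eq:kappa}
 \kappa^2\in\Z\quad\text{\cite[Theorem~2.4.4]{coutinho}},\qquad
 \kappa\geq\sqrt2\quad\text{\cite[Theorem~14]{decorated}}.
\end{equation}
Since $\Phi^+\cap\Phi^-=\varnothing$, we have $V_+\perp V_-$ and
$\Phi_a=\Phi^+\cup\Phi^-$. It follows that $a,b$ are \textbf{cospectral}, that
is, $(A^j)_{aa}=(A^j)_{bb}$ for all $j$. In particular, they have a common degree
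$D$ and lie on equally many triangles.

Let $\chi_a,\chi_b$ be the indicator vectors of $N(a)\setminus\{b\}$ and
$N(b)\setminus\{a\}$. Put $C=A(G-\{a,b\})$ and
\[
 u_\pm=\frac{\chi_a\pm\chi_b}{\sqrt2}=Aw_\pm\mp A_{ab}w_\pm\in V_\pm.
\]
For cospectral $a,b$, the compression of $(tI-A)^{-1}$ to the span of $w_+,w_-$
is diagonal. Taking a Schur complement gives
\begin{equation}\label{eq:schur}
 1/g_\pm(t)=t\mp A_{ab}-u_\pm^T(tI-C)^{-1}u_\pm.
\end{equation}

\subsection{Matching zeros of rational functions}
The next lemma states the arrowhead comparison of \cite[Section~5]{trees}, with
the count of common poles from \cite[Theorem~3.1]{song}. When a number $\mu$ is
matched to $\lambda$, it moves $\max\{\lambda-\mu,0\}$ to the right and
$\max\{\mu-\lambda,0\}$ to the left.

\begin{lemma}\label{lem:matching}
Let $\theta_1,\ldots,\theta_n$ be distinct reals, let $r_i^\pm\geq0$, and put
\[
 \alpha_\pm(t)=t-\sigma_\pm-\sum_i\frac{r_i^\pm}{t-\theta_i},\qquad
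 \sigma=\frac{\sigma_+-\sigma_-}2,\qquad
 \epsilon^2=\sum_i\Bigl(\sqrt{r_i^+}-\sqrt{r_i^-}\Bigr)^2.
\]
If $\alpha_+,\alpha_-$ have $m$ common poles, then $m+1$ distinct zeros of
$\alpha_-$ can be matched to distinct zeros of $\alpha_+$ with total movement at
most $\sqrt{\sigma^2+\epsilon^2}+\sigma$ to the right and at most
$\sqrt{\sigma^2+\epsilon^2}-\sigma$ to the left. If every pole of $\alpha_-$ is a
pole of $\alpha_+$, then all zeros of $\alpha_-$ are matched.
\end{lemma}
\begin{proof}
Discard the indices with $r_i^+=r_i^-=0$. If $\alpha_\pm$ has $n_\pm$ poles, then
$n_++n_-=n+m$, and $\alpha_\pm$ has exactly $n_\pm+1$ zeros, one in each interval
between or beyond its poles. Let $M_\pm$ be the symmetric matrix with diagonal
$(\sigma_\pm,\theta_1,\ldots,\theta_n)$, with entries $\sqrt{r_i^\pm}$ in its
first row and column, and with zeros elsewhere. Its characteristic polynomial is
$\alpha_\pm(t)\prod_i(t-\theta_i)$. In the ordered list of its $n+1$ eigenvalues,
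mark one position for each zero of $\alpha_\pm$. At least $m+1$ positions are
marked in both lists, and we match the entries in $m+1$ of them.

The nonzero eigenvalues of $M_+-M_-$ are among
$\sigma\pm\sqrt{\sigma^2+\epsilon^2}$. Let $N$ be its positive part. Then
$M_-+N$ dominates both $M_+$ and $M_-$. By Weyl monotonicity, the total movement
to the right is at most $\tr(M_-+N)-\tr M_-=\tr N$. Exchanging the two matrices
bounds the movement to the left.
\end{proof}

\section{Spectral gaps and effective resistance}\label{sec:energy}
In this section and the next, $G$ admits PST between $a,b$. Matrices carry the
Frobenius norm.

\subsection{An energy inequality}
For $f:V(G)\to\R$, put $F=\diag(f)$ and
\[
 \En(f)=\sum_{vv'\in E(G)}(f(v)-f(v'))^2,\qquad
 Y=\Pi_+F\Pi_-,\qquad J=AF-FA,\qquad L=AJ-JA.
\]
Thus $L=A^2F-2AFA+FA^2$. The first inequality below is the standard Frobenius
bound for a Sylvester equation; see \cite[Chapter~VII]{bhatia}.

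\begin{lemma}\label{lem:energy}
For every $f$ and every $0<\delta\leq\kappa$,
\begin{equation}\label{eq:energy}
 \delta^2\|Y\|^2\leq\|\Pi_+J\Pi_-\|^2\leq\En(f)-\|(I-\Pi_+)Jw_-\|^2.
\end{equation}
If the first inequality is an equality, then:
\begin{enumerate}
\item $\langle\psi_\lambda,F\psi_\mu\rangle=\langle\psi_\lambda,J\psi_\mu\rangle=0$
whenever $\lambda\in\Phi^+$, $\mu\in\Phi^-$, and $|\lambda-\mu|\ne\delta$;
\item $\langle v,(L-\delta^2F)v'\rangle=0$ for all $v\in V_+$ and $v'\in V_-$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\[
 \langle\psi_\lambda,J\psi_\mu\rangle
 =(\lambda-\mu)\langle\psi_\lambda,F\psi_\mu\rangle,\qquad
 \langle\psi_\lambda,L\psi_\mu\rangle
 =(\lambda-\mu)^2\langle\psi_\lambda,F\psi_\mu\rangle.
\]
Since $|\lambda-\mu|\geq\kappa$, these identities give the first inequality and
its equality conditions.

The matrix $J$ is skew-symmetric, with entries $A_{vv'}(f(v')-f(v))$. In any
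orthonormal basis, the sum of $\langle v,Jv'\rangle^2$ over unordered pairs of
basis vectors is therefore $\En(f)$. Choose a basis that contains bases of $V_+$
and $V_-$, the latter including $w_-$. The pairs with one member in each of
$V_+,V_-$ contribute $\|\Pi_+J\Pi_-\|^2$. The pairs $\{w_-,v\}$ with
$v\notin V_+$ are different from these and contribute $\|(I-\Pi_+)Jw_-\|^2$.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $f(a)=1$ and $f(b)=-1$, then $\|\Pi_+J\Pi_-\|\geq\kappa$. Equality implies
that $G\cong P_2$, or that $G\cong K_{2,m}$ with $\{a,b\}$ as one part.
\end{lemma}
\begin{proof}
Here $Yw_-=w_+$, so $\|Y\|\geq1$ and Lemma~\ref{lem:energy} gives the bound.
Equality forces $Y=w_+w_-^T$. Every $\langle\psi_\lambda,F\psi_\mu\rangle$ is
then nonzero, so $|\lambda-\mu|=\kappa$ throughout $\Phi^+\times\Phi^-$. If
$|\Phi^+|=1$, then $u_+=0$ and $G\cong P_2$. Otherwise $\Phi^-=\{\mu\}$ and
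$\Phi^+=\{\mu\pm\kappa\}$, where $\mu=-A_{ab}\leq0$. Since
$|\mu-\kappa|\leq\rho=\mu+\kappa$, we have $\mu=0$. Hence $N(a)=N(b)$ and
$A^2w_+=\kappa^2w_+$, so the neighbors of $a,b$ have no other neighbors.
\end{proof}

\subsection{Resistance, bridges, and cycle rank}
By the Dirichlet principle, the minimum of $\En(f)$ subject to $f(a)=1$ and
$f(b)=-1$ is $4/\Omega$. We denote the minimizer by $f_0$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) Lemmas~\ref{lem:energy} and~\ref{lem:rigid}, applied to $f_0$, give
$\kappa^2\leq4/\Omega$ and restrict the equality case. Conversely,
$(\kappa^2,\Omega)$ equals $(4,1)$ for $P_2$ and $(2m,2/m)$ for $K_{2,m}$.

(ii) Assume $G\not\cong P_2$. Let $f$ be $1$ on the side of the bridge containing
$a$, and $-1$ on the other side.

\proofheading{Case 1: the bridge meets exactly one of $a,b$.}
Say it is $av$. Then $J=2(\ee_v\ee_a^T-\ee_a\ee_v^T)$, so
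\[
 \Pi_+J\Pi_-=\sqrt2\,\bigl((\Pi_+\ee_v)w_-^T-w_+(\Pi_-\ee_v)^T\bigr).
\]
The two terms are orthogonal because $\ee_v\perp w_\pm$. The squared norm is thus
$2\|\Pi_+\ee_v\|^2+2\|\Pi_-\ee_v\|^2\leq2\leq\kappa^2$. Lemma~\ref{lem:rigid}
gives $G\cong K_{2,m}$, and the bridge forces $m=1$.

\proofheading{Case 2: the bridge meets both or neither.}
Change the values at $a,b$ to $s,-s$. Then $Fw_-=sw_+$ and $Fu_-=u_+$, where
$\|u_-\|=\|u_+\|\ne0$ and $u_-\perp w_-$. Hence $\|Y\|^2\geq s^2+1$, and
Lemma~\ref{lem:energy} gives $\En(f)\geq2s^2+2$ for every $s$. The energy is
$4s^2+2(D-1)(s-1)^2$ if the bridge is $ab$, and $4+2D(s-1)^2$ otherwise. In both
cases $\En(f)-2s^2-2$ has a simple zero at $s=1$. It therefore takes negative
values, a contradiction.

(iii) Let $B_j$ be the ball of radius $j$ about $a$. For $0\leq j<k$, let $S_j$
be the complement of the component of $G-B_j$ containing $b$. Both $S_j$ and its
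complement induce connected graphs, so at most $r+1$ edges join them. Each such
edge joins vertices at distances $j$ and $j+1$ from $a$, so the $k$ cuts are
disjoint. The function $f=\sum_j\mathbf 1_{S_j}-k/2$ therefore satisfies
$\En(f)\leq k(r+1)$. If $\dist(a,v)\leq i$, then $v\in S_j$ for $j\geq i$, so
$f(v)\geq k/2-i$. If $\dist(b,v)\leq i$, then $v\notin S_j$ for $j<k-i$, so
$f(v)\leq i-k/2$.

For $0\leq i<k/2$, choose polynomials $p_i$ of degree $i$ for which the vectors
$x_i=p_i(A)\ee_a$ are orthonormal. By cospectrality, so are the vectors
$y_i=p_i(A)\ee_b$. These vectors are supported within distance $i$ of $a$ and
$b$, respectively, so no $x_i$ shares a nonzero coordinate with any $y_{i'}$.
Hence the vectors $p_i(A)w_\pm\in V_\pm$ are orthonormal, and
\[
 \langle p_i(A)w_+,Fp_i(A)w_-\rangle
 =\tfrac12\bigl(\langle x_i,Fx_i\rangle-\langle y_i,Fy_i\rangle\bigr)\geq k/2-i.
\]
Thus $\|Y\|^2\geq\sum_{0\leq i<k/2}(k/2-i)^2=k(k+1)(k+2)/24$. Now apply
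Lemma~\ref{lem:energy}.
\end{proof}

\section{The position of the transfer vertices}\label{sec:geometry}
We now assume the hypotheses of Theorem~\ref{thm:geometry} and prove part (i).
By Theorem~\ref{thm:general}(ii), every block of the route is a cycle. Each of
$a,b$ thus has two neighbors on the route and $p=D-2$ neighbors in its
attachment. A function defined on the route is extended to be constant on each
attachment, unless we say otherwise. We always use Lemma~\ref{lem:energy} with
$\delta=\sqrt2$.

\subsection{Degrees of nonadjacent transfer vertices}
Until Section~\ref{subsec:adjacent}, the vertices $a,b$ are nonadjacent. Put
$\nu=|N(a)\cap N(b)|$, so that $u_\pm=Aw_\pm$ and $\|u_\pm\|^2=D\pm\nu$. The
$a$--$b$ paths cross each cycle of the route along two arcs. If these have
lengths $j,j'$, the cycle contributes $jj'/(j+j')\geq2/3$ to $\Omega$. There are
three possibilities.
\begin{itemize}
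\item If $\nu=2$, the route is a four-cycle and $\Omega=1$.
\item If $\nu=1$, the route is one cycle of length at least five, or two cycles
meeting at the common neighbor. In either case $\Omega>1$.
\item If $\nu=0$, the route is a hexagon with $a,b$ opposite and $\Omega=3/2$, or
a triangle and a four-cycle with $\Omega=5/3$, or else $\Omega\geq12/7$.
\end{itemize}
For the last item, a single cycle has both arcs of length at least three. Of two
cycles, one has both arcs of length at least two and contributes $1$ or at least
$6/5$; the other contributes $2/3$ or at least $3/4$. Three cycles give
$\Omega\geq2$.

Suppose $D>\nu$ and $f(a)=-f(b)=s$. Put $h=\|(I-\Pi_+)Fu_-\|^2$. Since
$Jw_-=su_+-Fu_-$, the term subtracted in \eqref{eq:energy} equals $h$. Evaluating
$Y$ on the orthogonal vectors $w_-,u_-$ gives
\begin{equation}\label{eq:two}
 \En(f)-h\geq\|\Pi_+J\Pi_-\|^2\geq2\|Y\|^2
 \geq2s^2+\frac{2(\|Fu_-\|^2-h)}{D-\nu}.
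\end{equation}
In particular,
\begin{equation}\label{eq:two-simple}
 \En(f)\geq2s^2+\frac{2\|Fu_-\|^2}{D-\nu}\qquad\text{if }D-\nu\geq2.
\end{equation}

\begin{lemma}\label{lem:degree}
Both $a$ and $b$ have degree two.
\end{lemma}
\begin{proof}
Suppose $p\geq1$. Let $f$ be $1$ on $X_a-a$, $-1$ on $X_b-b$, and $sf_0$
elsewhere. Then $\En(f)=2p(1-s)^2+4s^2/\Omega$ and $\|Fu_-\|^2\geq p$.

If $D-\nu\geq2$, then \eqref{eq:two-simple} gives
\[
 p(1-s)^2+\Bigl(\frac2\Omega-1\Bigr)s^2\geq\frac p{p+2-\nu}.
\]
For $\nu=0$, take $s=3p/(3p+1)$. Since $\Omega\geq3/2$, the left side is at most
$p/(3p+1)<p/(p+2)$. For $\nu=1$ or $2$, take $s=p/(p+1)$. The left side is less
than $p/(p+1)$ when $\nu=1$, and equals $p/(p+1)<1$ when $\nu=2$. Each case is a
contradiction.

The remaining case is $p=1$ and $\nu=2$. Take $s=1/2$, so that $\En(f)=3/2$ and
$\|Fu_-\|=1$. Then \eqref{eq:two} gives $h\geq1$. But
$\langle Fu_-,u_+\rangle=1$, so $Fu_-$ is not orthogonal to $V_+$, and $h<1$.
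\end{proof}

\subsection{No common neighbor}
\begin{lemma}\label{lem:nu0}
We have $\nu\ne0$.
\end{lemma}
\begin{proof}
Suppose $\nu=0$.

\proofheading{Step 1: reduce to a hexagon.}
The potential $f_0$ drives a current $2/\Omega$ from $a$ to $b$. Its mean is
therefore $1-1/\Omega$ on $N(a)$ and $-(1-1/\Omega)$ on $N(b)$. For $f=f_0$ this
gives $\|Fu_-\|^2\geq2(1-1/\Omega)^2$, and \eqref{eq:two-simple} becomes
\[
 \frac2\Omega\geq1+\Bigl(1-\frac1\Omega\Bigr)^2.
\]
Hence $\Omega\leq1+1/\sqrt2<12/7$. If the route were a triangle and a four-cycle,
exactly one of $a,b$ would lie on a triangle, contrary to cospectrality. The
route is therefore a hexagon with $a,b$ opposite.

\proofheading{Step 2: exclude the hexagon.}
Let $f$ be $2$ at $a$, $1$ on $N(a)$, $-1$ on $N(b)$, and $-2$ at $b$. Then
$\En(f)=12$. Write
\[
 Au_\pm=2w_\pm\pm u_\pm+v_\pm.
\]
The vectors $v_\pm\in V_\pm$ are supported off the route, have equal norms, and
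satisfy $Fv_-=v_+$. If they vanish, then $\Phi^+=\{2,-1\}$ and
$\Phi^-=\{1,-2\}$, contrary to $\kappa\geq\sqrt2$. Otherwise, evaluating $Y$ on
the orthogonal vectors $w_-,u_-,v_-$ gives $\|Y\|^2\geq4+1+1$. Equality thus
holds throughout \eqref{eq:energy}. However,
$Lw_-=2Au_+-2Au_++FAu_-=FAu_-$, so
\[
 \langle v_+,(L-2F)w_-\rangle=\|v_+\|^2\ne0.
\]
This contradicts Lemma~\ref{lem:energy}(ii).
\end{proof}

\subsection{One common neighbor}
\begin{lemma}\label{lem:nu1}
We have $\nu\ne1$.
\end{lemma}
\begin{proof}
Suppose $N(a)=\{c,x\}$ and $N(b)=\{c,y\}$ with $x\ne y$. Put
$z_\pm=(\ee_x\pm\ee_y)/\sqrt2$, so that $u_-=z_-$ and $u_+=z_++\sqrt2\,\ee_c$.

\proofheading{Step 1: obtain two preliminary bounds.}
The space $V_-$ contains $w_-$ and $z_-$. If it had dimension two, $\Phi^-$ would
consist of the roots of $t^2+A_{xy}t-1$, which differ by at most
$\sqrt5<2\kappa$. Hence
\begin{equation}\label{eq:three}
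 |\Phi^-|\geq3.
\end{equation}
Let $f$ be $1$ at $a,x$, $0$ at $c$, and $-1$ at $b,y$, and interpolate linearly
along the remaining arcs of the route. Then $Fu_-=z_+$ and
$h=\|(I-\Pi_+)z_+\|^2$. Since $\langle z_+,u_+\rangle=1$ and $\|u_+\|^2=3$, we
have $h\leq2/3$. Inequality \eqref{eq:two} reads
\begin{equation}\label{eq:nu1}
 \En(f)-h\geq\|\Pi_+J\Pi_-\|^2\geq2\|Y\|^2\geq4-2h.
\end{equation}
In particular, $\En(f)\geq10/3$.

\proofheading{Step 2: exclude two cycles.}
Suppose the route consists of cycles of lengths $j+2$ and $j'+2$. Then
$\En(f)=2+1/j+1/j'\geq10/3$, so one cycle is a triangle. By cospectrality, both
are. Now
\[
 J=\sqrt2\,(\ee_c\zeta^T-\zeta\ee_c^T),\qquad \zeta=w_-+z_-=(A+I)w_-\in V_-,
\]
so $\Pi_+J\Pi_-=\sqrt2\,(\Pi_+\ee_c)\zeta^T$. Because $u_+\in V_+$, we have
$2\|(I-\Pi_+)\ee_c\|^2=h$. Therefore $\|\Pi_+J\Pi_-\|^2=4-2h$, and
\eqref{eq:nu1} forces $\|\Pi_+J\Pi_-\|^2=2\|Y\|^2$.

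The vector $\Pi_+\ee_c$ is nonzero and orthogonal to $w_+$, so it involves at
least two of the $\psi_\lambda$. The vector $\zeta$ involves every $\psi_\mu$
with $\mu\ne-1$, hence at least two by \eqref{eq:three}. By
Lemma~\ref{lem:energy}(i), two distinct reals are each at distance $\sqrt2$ from
both of two distinct reals. This is impossible.

\proofheading{Step 3: restrict a single cycle.}
The route is now a cycle of length $\ell+4$ with $\ell\geq1$, and
$\En(f)=2+4/\ell$. We claim that $\ell\leq2$ and $h>0$. The entry $L_{vv'}$ is the
sum of $f(v)-2f(w)+f(v')$ over the common neighbors $w$ of $v,v'$. Thus
$L_{xx}=-L_{yy}=4/\ell$ and $L_{cx}=-L_{cy}=-1$. Since $L$ is symmetric,
\begin{equation}\label{eq:tests}
 \langle z_+,(L-2F)z_-\rangle=\frac4\ell-2,\qquad
 \langle u_+,(L-2F)z_-\rangle=\frac4\ell-4.
\end{equation}
If $\ell\geq2$, the second expression is nonzero, so the middle inequality of
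\eqref{eq:nu1} is strict by Lemma~\ref{lem:energy}(ii). Then
$4/\ell>2-h\geq4/3$, which gives $\ell=2$ and $h>0$.

Suppose $\ell=1$ and $h=0$, so that $z_+\in V_+$. The vectors
$v_\pm=Az_\pm-w_\pm\mp z_\pm$ then lie in $V_\pm$. They are supported off the
route, have equal norms, and satisfy $Fv_-=v_+$. By \eqref{eq:three} they are
nonzero, so $2\|Y\|^2\geq6=\En(f)$. Lemma~\ref{lem:energy}(ii) now contradicts
the first formula of \eqref{eq:tests}. This proves the claim.

\proofheading{Step 4: compute the resolvents.}
Put $q_\pm(t)=z_\pm^T(tI-C)^{-1}z_\pm$. By \eqref{eq:schur},
\[
 1/g_-=t-q_-,\qquad 1/g_+=t-q_+-2g_c.
\]
The functions $q_+$ and $g_c$ have a common pole. Otherwise some polynomial in
$C$ would map $u_+$ to $\ee_c$. The space $V_+\cap w_+^\perp$ contains $u_+$ and
is $C$-invariant, since its members vanish at $a,b$ and satisfy
$Cv=Av-\langle Av,w_+\rangle w_+$. It would then contain $\ee_c$ and $z_+$,
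contrary to $h>0$.

For $v$ on the route $Z$, put $\beta_v=1/g_v$. By Schur complementation,
$\beta_v$ has the form in Lemma~\ref{lem:matching} with constant term zero, and
the restriction of $(tI-A)^{-1}$ to $Z$ is the inverse of
$\diag(\beta_v)-A(Z)$. Here $\beta_a=\beta_b=t$. When $\ell=2$, let $o$ be the
vertex between $x$ and $y$. The diagonal cofactors at $a$ and $b$ are
determinants of paths. They differ by $\pm\beta_c(\beta_x-\beta_y)$ when
$\ell=1$, and by $\pm\beta_c\beta_o(\beta_x-\beta_y)$ when $\ell=2$.
Cospectrality therefore gives $\beta_x=\beta_y=:\beta$. Consequently
$q_\pm=1/\beta_\pm$, where
\[
 (\beta_-,\beta_+)=(\beta+1,\ \beta-1)\quad(\ell=1),\qquad
 (\beta_-,\beta_+)=(\beta,\ \beta-2g_o)\quad(\ell=2).
\]

\proofheading{Step 5: match $\Phi^-$ into $\Phi^+$.}
The nonzero zeros of $t-q_\pm$ are exactly the zeros of $\beta_\pm-1/t$. Apply
Lemma~\ref{lem:matching} to the latter two functions. Every pole of
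$\beta_--1/t$ is a pole of $\beta_+-1/t$. For $\ell=1$ we have $\sigma=1$ and
$\epsilon=0$. For $\ell=2$ we have $\sigma=0$ and
$\epsilon^2\leq\sum_i(r_i^+-r_i^-)=2$. If $0$ is a zero of $t-q_-$, then it is a
pole of $\beta_-$ and of $\beta_+$, and we match it to itself. This matches
$\Phi^-$ injectively into the zeros of $t-q_+$. The total movements to the right
and left are at most $(2,0)$ for $\ell=1$, and at most $(\sqrt2,\sqrt2)$ for
$\ell=2$.

Next apply Lemma~\ref{lem:matching} to $\alpha_-=t-q_+$ and
$\alpha_+=t-q_+-2g_c$. Here $\sigma=0$ and
$\epsilon^2<\sum_i(r_i^+-r_i^-)=2$; the inequality is strict because $q_+$ and
$g_c$ have a common pole. All zeros of $t-q_+$ are thus matched into $\Phi^+$,
with total movement less than $\sqrt2$ in each direction.

Under the composite matching, each element of $\Phi^-$ moves by at least
$\sqrt2$. For $\ell=1$, the totals are less than $2+\sqrt2<3\sqrt2$ to the right
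and less than $\sqrt2$ to the left. For $\ell=2$, both totals are less than
$2\sqrt2$. In either case $|\Phi^-|\leq2$, contrary to \eqref{eq:three}.
\end{proof}

\subsection{Adjacent transfer vertices}\label{subsec:adjacent}
The argument for adjacent vertices follows \cite[Lemma~4.10 and
Theorem~4.11]{song}.

\begin{lemma}\label{lem:adjacent}
If $a,b$ are adjacent, then they are true twins of degree two.
\end{lemma}
\begin{proof}
The route is a single cycle. Let $x,y$ be the other neighbors of $a,b$ on it.

\proofheading{Step 1: show that $p=0$.}
Apply Lemma~\ref{lem:matching} to $\alpha_\pm=1/g_\pm$. By \eqref{eq:schur}, we
have $\sigma=1$ and $r_\theta^\pm=\|E'_\theta u_\pm\|^2$, where $E'_\theta$ are
the spectral projectors of $C$. Write $\chi_b=\ee_y+\chi'$. The vector $\chi'$ is
supported on $X_b-b$, a union of components of $G-\{a,b\}$ on which $\chi_a$ and
$\ee_y$ vanish. Reversing the sign of $\chi'$ therefore preserves
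$\|E'_\theta u_-\|$, and it turns $u_-$ into $u_+-\sqrt2\,\ee_y$. The triangle
inequality gives $\epsilon^2\leq2\sum_\theta\|E'_\theta\ee_y\|^2=2$.

If $p\geq1$, any $\theta$ with $E'_\theta\chi'\ne0$ is a common pole. Two elements
of $\Phi^-$ are then matched into $\Phi^+$, and each moves by at least $\sqrt2$.
But the totals are at most $\sqrt3+1<2\sqrt2$ to the right and
$\sqrt3-1<\sqrt2$ to the left. Hence $p=0$.

\proofheading{Step 2: show that $x=y$.}
Suppose $x\ne y$. Since $\ee_x=A\ee_a-\ee_b$ and $\ee_y=A\ee_b-\ee_a$, PST also
occurs between $x,y$, whose route is the same cycle. If that cycle has length at
least five, then $x,y$ are nonadjacent with at most one common neighbor, contrary
to Lemmas~\ref{lem:nu0} and~\ref{lem:nu1}. If it has length four, Step 1 applies
to $x,y$ and gives $G\cong C_4$. But adjacent vertices of $C_4$ have
$0\in\Phi^+\cap\Phi^-$.
\end{proof}

Lemmas~\ref{lem:degree}--\ref{lem:adjacent} prove Theorem~\ref{thm:geometry}(i).

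\section{The criterion for the attachments}\label{sec:criterion}
We can now assume that $G$ is $G(X_c,X_d)$ or $G(X_c)$. In both graphs $a,b$ are
cospectral, so \eqref{eq:schur} applies.

\begin{proof}[Proof of Theorem~\ref{thm:geometry}\textup{(ii)} and
Theorem~\ref{thm:criterion}\textup{(i)--(ii)}]
\leavevmode
\proofheading{Case 1: false twins.}
Here $\Phi^-=\{0\}$, and $\Phi^+$ is the zero set of $t-2g_c-2g_d$. If these
zeros are odd multiples of $\sqrt2$, then \eqref{eq:phase} holds with
$\tau=\pi/\sqrt2$.

Conversely, suppose that PST occurs. Then $\Phi^+$ consists of odd multiples of
$\kappa$. Since $\|Aw_+\|^2=4$, \eqref{eq:kappa} gives $\kappa^2\in\{2,3,4\}$. If
$\kappa^2=4$, then $A^2w_+=4w_+$, which forces $G\cong C_4$. We exclude
$\kappa^2=3$ by the parity argument of \cite[Lemma~2.1]{song}. In that case a
product of polynomials $t^2-3q^2$, with $q$ odd, would annihilate
$\ee_a+\ee_b$. Its constant term is odd, whereas
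$A(\ee_a+\ee_b)\equiv0\pmod2$. This would give $\ee_a+\ee_b\equiv0\pmod2$.

Thus $\kappa=\sqrt2$ when $G\not\cong C_4$. Closure under conjugation gives
$\Phi^+=\{\pm q\sqrt2:q\in S\}$ for a set $S$ of positive odd integers. Since
$2<\|Aw_+\|^2<18$, we have $1\in S$ and $|S|\geq2$. Finally, $-\rho$ is an
eigenvalue, so $G$ is bipartite by the Perron--Frobenius theorem.

\proofheading{Case 2: true twins.}
Here $\Phi^-=\{-1\}$, and $\Phi^+$ is the zero set of $t-1-2g_c$. If
$\Phi^+\subseteq1+4\Z$, then \eqref{eq:phase} holds with $\tau=\pi/2$.

Conversely, suppose that PST occurs. Then $\lambda+1$ is an odd multiple of
$\kappa$ for each $\lambda\in\Phi^+$. Since $\|(A+I)w_+\|^2=6$, we have
$2\leq\kappa^2\leq6$. If $\kappa$ were irrational, the conjugate $-2-\rho$ of
$\rho$ would be an eigenvalue of absolute value greater than $\rho$. Hence
$\kappa=2$ and $\Phi^+\subseteq1+4\Z$.
\end{proof}

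\begin{example}\label{ex:cone}
Join a vertex $c$ to all vertices of $160$ disjoint edges and of a $6$-regular
graph of order $75$. Let $ab$ be one of the $160$ edges. Then
$1/g_c=t-318/(t-1)-75/(t-6)$, and the zeros of $t-1-2g_c$ are $-19,1,5,21$. The
true twins $a,b$ therefore admit PST.
\end{example}

To rule out such examples in cacti, we compare $A$ with a sign-switched copy of
$-A$. A comparison of this kind bounds the spectral asymmetry in
\cite{asymmetry} and \cite[Lemma~4.7]{song}. The least eigenvalue of a cactus
need not be supported at $a$, so we apply the comparison to the time evolution,
in the manner of a quantum speed limit.

\begin{proof}[Proof of Theorem~\ref{thm:geometry}\textup{(iii)}]
Suppose that the cactus $G=G(X_c)$ admits PST between $a,b$. Since
$\ee_c=u_+/\sqrt2\in V_+$ and $\Phi^+\subseteq1+4\Z$, we have
$U(\pi/2)\ee_c=-i\ee_c$.

Call the vertex of a block nearest to $c$ its top. From each cycle, delete one
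edge that avoids its top. Each vertex other than $c$ belongs to exactly one block
of which it is not the top. The deleted edges therefore form a matching that
misses $c$, and the remaining edges form a spanning tree. Write $A=B+M$
accordingly, with $B$ for the tree. Choose a diagonal sign matrix $\Sigma$ with
$\Sigma B\Sigma=-B$ and $\Sigma\ee_c=\ee_c$, and put $A'=-\Sigma A\Sigma$. Then
$A-A'=M+\Sigma M\Sigma$ has operator norm at most two and annihilates $\ee_c$.

Consider the curve $\varphi(t)=e^{itA'}e^{-itA}\ee_c$ on the unit sphere. Since
$e^{itA'}=\Sigma U(t)\Sigma$, it runs from $\varphi(0)=\ee_c$ to
$\varphi(\pi/2)=(-i)^2\ee_c=-\ee_c$. Its length on $[0,\pi/2]$ is thus at least
$\pi$. But its speed $\|(A-A')U(t)\ee_c\|$ is continuous, at most two, and zero
at $t=0$. Its length is therefore less than $\pi$, a contradiction.
\end{proof}

The last assertion of Theorem~\ref{thm:criterion} follows, since $P_2$, $P_3$,
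and $C_4$ admit PST.

\section{A sharp order bound}\label{sec:order}
The first moment estimate below is that of \cite[Lemma~6.2]{song}.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Theorems~\ref{thm:geometry} and~\ref{thm:criterion}, the graph
$G=G(X_c,X_d)$ is bipartite and has support \eqref{eq:support}. Let $p_c,p_d$ be
the root degrees of the attachments, and put $R=p_c+p_d$. Let $z$ be the
indicator vector of the $R$ neighbors of the roots in the attachments.

\proofheading{Step 1: prove the bound.}
On $V_+$, each eigenvalue of $B=A^2-2I$ is zero or at least $16$. We have
$Bw_+=2w_++\sqrt2\,z$, so $\langle w_+,Bw_+\rangle=2$ and
$\langle w_+,B^2w_+\rangle=2R+4$. It follows that $2R+4\geq32$, or $R\geq14$. The
Cauchy--Schwarz inequality gives $\langle w_+,B^3w_+\rangle\geq2(R+2)^2$. Hence
\[
 \|ABw_+\|^2=\langle w_+,(B^3+2B^2)w_+\rangle\geq2(R+2)^2+4(R+2).
\]
On the other hand,
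\[
 ABw_+=\sqrt2\,\bigl((p_c+2)\ee_c+(p_d+2)\ee_d+y\bigr),
\]
where $y$ is the restriction of $Az$ to the vertices at depth two in the
attachments. Comparing norms gives $\|y\|^2\geq2R+2p_cp_d$. A cactus contains no
$K_{2,3}$, so each entry of $y$ is at most two. There are thus at least
$(R+p_cp_d)/2$ vertices at depth two, and
\[
 |V(G)|\geq4+\tfrac32R+\tfrac12p_cp_d\geq25.
\]

\proofheading{Step 2: determine equality.}
Equality forces $R=14$ and, say, $p_c=0$. It also forces exactly seven vertices
at depth two, each with two neighbors at depth one, and no deeper vertices. The
resulting seven four-cycles through $d$ are edge-disjoint, so $G\cong W_8$.
Conversely, for any cycle of $W_8$ we have $g_c=1/t$ and
$1/g_d=t-14t/(t^2-2)$. Therefore
\[
 t-2g_c-2g_d=\frac{(t^2-2)(t^2-18)}{t(t^2-16)},
\]
and Theorem~\ref{thm:criterion}(i) gives PST.
\end{proof}

\section{Realization of prescribed supports}\label{sec:supports}
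We use the operation behind Csikv\'ari's integral trees \cite{csikvari}: adding
equally many leaves to all vertices of one bipartition class shifts the squared
eigenvalues. For a tree $T$ with root $v$, put
\[
 m_T(X)=\ee_v^T\bigl(XI-A(T)^2\bigr)^{-1}\ee_v,
\]
and let $\Lambda(T)\subseteq[0,\infty)$ be its set of poles. The root resolvent of
$T$ is $t\,m_T(t^2)$, and $-1/j\leq m_T(-j)<0$ for $j>0$.

Let $\mathsf E_jT$ and $\mathsf O_jT$ be obtained by adding $j$ leaves at each
vertex of even and odd depth, respectively. Let $B$ be the biadjacency matrix of
$T$, with rows indexed by the vertices of even depth, and put $z=B^T\ee_v$. Then
\[
 m_T(X)=\ee_v^T(XI-BB^T)^{-1}\ee_v,\qquad Xm_T(X)=1+z^T(XI-B^TB)^{-1}z.
\]
The two operations add $jI$ to $BB^T$ and to $B^TB$, respectively. Hence
\begin{equation}\label{eq:shift}
 m_{\mathsf E_jT}(X)=m_T(X-j),\qquad Xm_{\mathsf O_jT}(X)=(X-j)\,m_T(X-j).
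\end{equation}

\begin{lemma}\label{lem:trees}
Let $k\geq1$, and let $0=y_0<y_1<\cdots<y_k$ be integers with consecutive
differences at least two. For every integer $n$ with $1\leq n\leq y_k-k$, there
is a rooted tree $T$ with root degree $n$ and
$\Lambda(T)=\{y_0,\ldots,y_k\}$. For $n=k$, it can be chosen with depth $2k$.
\end{lemma}
\begin{proof}
We use induction on $k$. Let $T'$ satisfy
$\Lambda(T')=\{y_i-y_1:1\leq i\leq k\}$; for $k=1$, take a single vertex. For
$1\leq j<y_1$, put $T=\mathsf O_{y_1-j}\mathsf E_jT'$. By \eqref{eq:shift}, the
first operation shifts all poles by $j$. The second shifts them by $y_1-j$ and
creates a pole at zero. So $T$ has the required poles, and its root degree
exceeds that of $T'$ by $j$. This gives all root degrees $1,\ldots,y_1-1$ when
$k=1$, and all root degrees $2,\ldots,y_k-k$ when $k\geq2$. Taking $j=1$ at every
stage gives root degree $k$ and depth $2k$.

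For $n=1$, form $\mathsf E_{y_1}T'$ and move the root to a new leaf $v'$ adjacent
to the old root $v$. Since $A\ee_{v'}=\ee_v$, the resulting tree satisfies
$Xm_T(X)=1+m_{T'}(X-y_1)$. The right side is nonzero at $X=0$ because
$y_1\geq2$, so $T$ again has the required poles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Put $x=2u^2\geq18$. Choose a rooted tree $T$ with
\[
 \Lambda(T)=\{2q^2-x:q\in S\setminus\{1\}\}.
\]
For $|S|=2$ take a single vertex, and otherwise use Lemma~\ref{lem:trees} with
$k=|S|-2$. Let $T_1$ be $\mathsf E_{x-2}T$ with two of the new leaves at the root
removed. This removal lowers the root entry of $BB^T$ by two, so
$1/m_{T_1}(X)=1/m_T(X-x+2)+2$. Take $X_d=\mathsf O_2T_1$, and let $X_c$ be a
single vertex. With $X=t^2$, \eqref{eq:shift} gives
\[
 t\,(t-2g_c-2g_d)=X-2-2Xm_{X_d}(X)
 =(X-2)\bigl(1-2m_{T_1}(X-2)\bigr)=\frac{X-2}{1+2m_T(X-x)}.
\]
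Since $|m_T(2-x)|\leq1/16$, the last denominator is finite and nonzero at $X=2$.
The zeros of $t-2g_c-2g_d$ are therefore exactly $\pm q\sqrt2$ with $q\in S$.
Theorem~\ref{thm:criterion}(i) gives PST with support \eqref{eq:support}.

If $T$ has depth $2|S|-4$, then $X_d$ has depth $2|S|-2$, which proves (i). If
$T$ has root degree $n$, then $X_d$ has root degree $x-4+n$. For $|S|\geq3$,
Lemma~\ref{lem:trees} allows every $n$ with $1\leq n\leq2v^2-x-|S|+2$, which
proves (ii).
\end{proof}

For $|S|\geq3$, every realization has $2u^2-3\leq R\leq2v^2-5$
\cite[Lemma~6.2]{song}. Theorem~\ref{thm:realization}(ii) leaves the largest
$|S|-3$ of these values undecided. We have also not classified the graphs of
cycle rank two that are not cacti.

Finally, Theorem~\ref{thm:general}(ii) joins the transfer vertices by two
edge-disjoint paths outside $P_2$ and $P_3$. The graph obtained from $K_{2,3}$ in
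Section~\ref{sec:introduction} has transfer vertices of degree five joined by
only three such paths. We do not know whether two can suffice in degree at least
three.

\begin{question}
If PST occurs between two vertices of degree at least three, must they be joined
by three edge-disjoint paths?
\end{question}

\end{document}
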